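\documentclass{article}
\usepackage{amsmath,amssymb}
\def\endpf{\hfill $\Box$ \vskip0.4cm}
\def\proof{\noindent{\it Proof.\ }}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\dd{{\rm d}}

\begin{document}

\title{A short proof of the limit theorem for\\ nonconservative self-similar fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}
In a self-similar fragmentation with index $\alpha>0$, a particle of size $x$ breaks at rate $x^\alpha$ into smaller particles whose sizes need not add up to $x$. Bertoin and Gnedin proved that the weighted empirical measure of the sizes, rescaled by $t^{1/\alpha}$, converges in $L^2$ to a random multiple of a fixed law. We give a short self-contained proof based on the first split alone. It needs no complex analysis, no tagged particle and no renewal theorem.

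\section{Introduction}

A self-similar fragmentation is a system of particles which break independently of one another. A particle of size $x$ waits for an exponential time of rate $x^\alpha$ and then gives way to particles of sizes $x\xi_1,x\xi_2,\ldots$, the factors $\xi_j\leq 1$ being drawn afresh at each split from a fixed {\it reproduction law}. There may be infinitely many factors, and their sum may fall on either side of $1$. We take $\alpha>0$, start from one particle of size $1$, and write $X(t)=\{X_j(t)\}$ for the sizes present at time $t$.

The model goes back to Kolmogorov \cite{Ko}. For $\sum\xi_j=1$, Filippov \cite{Fi} showed that the rescaled empirical distribution of sizes converges in probability, and Brennan and Durrett \cite{BD} obtained almost sure convergence for binary splits. Bertoin and Gnedin \cite{BG} removed the constraint on the sum. Their main theorem states that, for bounded continuous $f$,
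$$\sum_j X_j^{\beta^*}(t)f(t^{1/\alpha}X_j(t))\longrightarrow M_\infty\int f\,\dd\rho\qquad\mbox{in }L^2.$$
Here $\beta^*$ is the Malthusian exponent, $M_\infty$ is the limit of the intrinsic martingale, and $\rho$ is a probability measure with explicit moments.

The proofs known to us have two halves. The first is the convergence of expectations. It is obtained either from a contour integral \cite{BG}, or from a limit theorem for a tagged particle which rests on renewal theory \cite{BD,BC,BY2}. The second half controls the fluctuations by cutting the process at an intermediate time. One then either counts pairs of particles \cite{BG}, or applies a law of large numbers in the manner of Nerman \cite{Ne}, as in \cite[Theorem 1.3]{Be} and \cite{Kr}.

We derive both halves from the first split. Let $\alpha=1$ and $m_1(t)=\E\sum_jX_j^{\beta^*+1}(t)$. As a function of $\log t$, the product $tm_1(t)$ solves a renewal equation with forcing term $-tm_1'(t)$. This term is unknown, but it is nonnegative and has total mass $m_1(0)-m_1(\infty)=1$, which is all we need to know about it. Squaring the equation gives the limit of $tm_1(t)$ in a few lines, and the higher moments follow by differentiation. For the second half, the first split shows that the upper limit $V$ of the mean square error satisfies $V\leq\theta V$ with $\theta<1$. Beyond standard facts on integration and weak convergence, we quote only the $L^2$ martingale convergence theorem and the method of moments.

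Section \ref{Prel} fixes the assumptions and proves an a priori bound. Section \ref{Mean} treats the expectations. The theorem is stated and proved in Section \ref{L2}, and Section \ref{Comp} compares the argument with earlier ones and records the sources of its ingredients.

\section{Preliminaries}\label{Prel}

\subsection{Assumptions and notation}\label{Ass}

The reproduction law is the distribution of a random sequence $\xi=(\xi_j)_{j\in\N}$ with entries in $[0,1]$. Zero entries stand for absent children and are left out of all sums. As in \cite{BG}, define a measure $\sigma$ on $]0,1]$ and two functions by
$$\sigma(B)=\E\,\#\{j:\xi_j\in B\},\qquad \phi(\beta)=\E\sum_j\xi_j^\beta,\qquad \psi(\beta)=1-\phi(\beta).$$
We assume throughout that $\phi(\beta^*)=1$ for some $\beta^*>0$, that
\begin{equation}\label{hyp}
\mu:=\int x^{\beta^*}|\log x|\,\sigma(\dd x)<\infty,\qquad K:=\E\Big(\sum_j\xi_j^{\beta^*}\Big)^2<\infty,
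\end{equation}
and that $\sigma$ is {\it nonarithmetic}, that is, not carried by $\{c^n:n\geq0\}$ for any $c\in\,]0,1[$. The hypotheses of \cite{BG} imply these. Indeed, there $\beta^*$ exceeds the abscissa of convergence of $\phi$, so that $\mu=\psi'(\beta^*)$ is finite.

Put $w_j=\xi_j^{\beta^*}$, and let $\eta$ be a random variable with law $x^{\beta^*}\sigma(\dd x)$. Thus $\E\sum_jw_jg(\xi_j)=\E g(\eta)$ for measurable $g\geq0$. Since $\sigma$ is nonarithmetic, $\P(\eta<1)>0$, whence
$$\mu=\E(-\log\eta)>0,\qquad \theta:=\E\sum_jw_j^2=\E\,\eta^{\beta^*}<1.$$
The numbers $\psi_q:=\psi(\beta^*+q)=1-\E\eta^q$ increase with $q$ from $\psi_0=0$. They lie in $]0,1]$ for $q>0$, and $\psi_q/q\to\mu$ as $q\downarrow0$.

Raising all sizes to the power $\alpha$ produces a fragmentation of index $1$. This replaces $\beta^*$, $\mu$ and $\psi_q$ by $\beta^*/\alpha$, $\alpha\mu$ and $\psi_{\alpha q}$, and it preserves the assumptions and the weights $w_j$. We therefore {\it take $\alpha=1$ until Section \ref{L2}}.

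\subsection{The first split and the intrinsic martingale}

Particles are labelled by finite words $u$ over $\N$, the length $|u|$ being the generation. Each word carries a standard exponential variable ${\bf e}_u$ and a copy $(\tilde\xi_{uj})_{j\in\N}$ of $\xi$, all independent. The sizes are $\xi_\emptyset=1$ and $\xi_{uj}=\xi_u\tilde\xi_{uj}$. The ancestor $\emptyset$ is born at time $0$. Every other particle of positive size is born when its parent dies, and $u$ lives for a time ${\bf e}_u/\xi_u$. Set
$$M(t)=\sum_jX_j^{\beta^*}(t),\qquad M_n=\sum_{|u|=n}\xi_u^{\beta^*}.$$
Because $\E\sum_jw_j=1$, the sequence $(M_n)$ is a martingale, called {\it intrinsic}.

Let $T={\bf e}_\emptyset$ be the time of the first split, and $\xi=(\xi_j)$ its outcome. A superscript $(j)$ marks a quantity built from the variables on the subtree rooted at $j$, with initial size $1$. These copies are independent of each other and of $(T,\xi)$. By construction, $X(t)=\{1\}$ for $t<T$, while
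\begin{equation}\label{split}
X(t)=\bigcup_j\,\xi_jX^{(j)}(t_j)\quad\mbox{for }t\geq T,\qquad\mbox{where } t_j:=\xi_j(t-T)
\end{equation}
and the union counts multiplicities.

We shall use one inequality twice. Suppose that, given $(T,\xi)$, the variables $Z_j$ are independent, with means $a_j$ and bounded second moments $b_j$. Since variances add,
\begin{equation}\label{var}
\E\Big[\Big(\sum_jw_jZ_j\Big)^2\,\Big|\,T,\xi\Big]\leq\Big(\sum_jw_ja_j\Big)^2+\sum_jw_j^2\,b_j\,.
\end{equation}

\begin{proposition}\label{bound}
Let $C=K/(1-\theta)$. Then $\E M(t)^2\leq C$ for all $t\geq0$. Moreover $M_n$ converges in $L^2$ to a limit $M_\infty$, with $\E M_\infty=1$, $\E M_\infty^2\leq C$ and
\begin{equation}\label{fix}
M_\infty=\sum_jw_jM_\infty^{(j)}\qquad\mbox{a.s.}
\end{equation}
\end{proposition}

\proof For $0\leq t\leq\infty$, define $M_n(t)$ like $M(t)$, but forbid the particles of generation $n$ to split. Then $M_0(t)=1$, $M_n(\infty)=M_n$, and
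$$M_{n+1}(t)={\bf 1}_{\{t<T\}}+{\bf 1}_{\{t\geq T\}}\sum_jw_jM_n^{(j)}(t_j).$$
As $K+\theta C=C\geq1$, induction on $n$ with (\ref{var}) gives $\E M_n(t)=1$ and $\E M_n(t)^2\leq C$ for all $t$. For finite $t$ we have $M(t)\leq\liminf_n M_n(t)$, so Fatou's lemma gives the first claim. For $t=\infty$ we see that the martingale $(M_n)$ is bounded in $L^2$, hence converges in $L^2$. Passing to the limit in $L^1$ in the recursion yields (\ref{fix}).
\endpf

\section{Asymptotics of the means}\label{Mean}

\subsection{Equations for the power sums}

For real $q\geq0$ let $m_q(t)=\E\sum_jX_j^{\beta^*+q}(t)$. Sizes do not exceed $1$, so $m_q$ is bounded by Proposition \ref{bound}.

\begin{proposition}\label{eqs}
The function $m_q$ is smooth, $m_q(0)=1$, and
\begin{equation}\label{ode}
m_q'(t)=\E[\eta^qm_q(\eta t)]-m_q(t)=-\psi_q\,m_{q+1}(t).
\end{equation}
\end{proposition}

\proof Taking expectations in (\ref{split}),
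$$m_q(t)=e^{-t}+\int_0^te^{-\tau}\,\E\big[\eta^qm_q(\eta(t-\tau))\big]\,\dd\tau.$$
This equation has at most one locally bounded solution, because the difference $d$ of two solutions obeys $\sup_{[0,t]}|d|\leq(1-e^{-t})\sup_{[0,t]}|d|$. The entire series
$$\sum_{n\geq0}\frac{(-t)^n}{n!}\,\psi_q\psi_{q+1}\cdots\psi_{q+n-1}$$
equals $1$ at $t=0$ and satisfies the first equality of (\ref{ode}), term by term. It therefore solves the integral equation and coincides with $m_q$. Differentiating the series gives $m_q'=-\psi_qm_{q+1}$.
\endpf

In particular $m_0\equiv1$. So for $t>0$ the formula
$$\int f\,\dd\sigma_t^*=\E\sum_jX_j^{\beta^*}(t)f(tX_j(t))$$
defines a probability measure $\sigma_t^*$ on $]0,\infty[$, the {\it mean measure}. We follow its moments in logarithmic time:
$$v_q(s):=\int y^q\,\sigma^*_{e^s}(\dd y)=e^{qs}m_q(e^s)\leq e^{qs},\qquad s\in\R.$$
By (\ref{ode}),
\begin{equation}\label{chain}
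v_q'=q\,v_q-\psi_q\,v_{q+1}.
\end{equation}

\begin{corollary}\label{lip}
For $q>0$ we have $v_q\leq(q/\psi_q)^q$, and both $v_q$ and $v_q'$ are Lipschitz on $\R$.
\end{corollary}

\proof By Jensen's inequality $v_{q+1}\geq v_q^{1+1/q}$, so $v_q'<0$ wherever $v_q>(q/\psi_q)^q$. Since $v_q(-\infty)=0$, this level is never exceeded. By (\ref{chain}), every $v_q'$ is then bounded, and so is every $v_q''$.
\endpf

The Lipschitz property will be used through Barbalat's lemma:
\begin{equation}\label{barb}
\mbox{if $g$ is Lipschitz and $\displaystyle\int_0^rg$ has a finite limit as $r\to\infty$, then $g(r)\to0$.}
\end{equation}
Indeed, if $L$ is a Lipschitz constant, then $|g(r)|\leq\delta^{-1}\big|\int_r^{r+\delta}g\big|+L\delta$ for every $\delta>0$.

\subsection{A renewal equation}

Write $v=v_1$ and $S=-\log\eta$, so that $S\geq0$ and $\E S=\mu$. Take $q=1$ in (\ref{ode}) and multiply by $t=e^s$. The result is
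\begin{equation}\label{ren}
v(s)-\E v(s-S)=h(s),\qquad\mbox{where } h(s):=-e^sm_1'(e^s)\geq0.
\end{equation}
Moreover $\int_{-\infty}^rh=1-e^{-r}v(r)\to1$ as $r\to\infty$, since $v$ is bounded.

\begin{proposition}\label{key}
As $s\to\infty$, $v(s)\to1/\mu$.
\end{proposition}

\proof The functions $g=v$ and $g=v^2$ are nonnegative and integrable on each half-line $]-\infty,r]$. For both of them, Fubini's theorem gives
\begin{equation}\label{tel}
\int_{-\infty}^r\big(g(s)-\E g(s-S)\big)\,\dd s=\E\int_0^Sg(r-a)\,\dd a\geq0.
\end{equation}
Expanding the square and using (\ref{ren}),
$$\E\big(v(s)-v(s-S)\big)^2=2v(s)h(s)-\big(v(s)^2-\E v(s-S)^2\big).$$
Integrate over $]-\infty,r]$, discard the last term by (\ref{tel}), and let $r\to\infty$:
$$\E\int_\R\big(v(s)-v(s-S)\big)^2\,\dd s\leq2\sup v<\infty.$$
The integrand is Lipschitz in $s$. So (\ref{barb}) shows that $S$ belongs almost surely to
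$$G=\{a\in\R:\ v(s)-v(s-a)\to0\mbox{ as }s\to\infty\}.$$
This set is a subgroup of $\R$, and it is closed because $v$ is Lipschitz. A proper closed subgroup has the form $c\mathbb Z$, and $\sigma$ is nonarithmetic, so $G=\R$. Finally, (\ref{ren}) and (\ref{tel}) with $g=v$ give
$$\mu\,v(r)=\int_{-\infty}^rh(s)\,\dd s+\E\int_0^S\big(v(r)-v(r-a)\big)\,\dd a.$$
The first term tends to $1$. The second tends to $0$ by dominated convergence, since $v$ is bounded and $\E S<\infty$.
\endpf

\subsection{The limit of the mean measures}

We use the method of moments in the following form \cite[Section 3.3.5]{Du}. If the $k$-th moments of a sequence of probability measures on $[0,\infty[$ converge to $c_k$ for each $k\in\N$, and $c_k^{1/k}=O(k)$, then the measures converge weakly to the unique probability measure with moments $c_k$.

\begin{theorem}\label{mean}
As $t\to\infty$, the measures $\sigma_t^*$ converge weakly on $]0,\infty[$ to the unique probability measure $\rho$ with moments
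$$c_k=\frac{(k-1)!}{\mu\,\psi_1\cdots\psi_{k-1}},\qquad k=1,2,\ldots$$
\end{theorem}

\proof Let $q>0$ and suppose that $v_q$ has a limit $v_q(\infty)$. Then $v_q'\to0$ by (\ref{barb}), so (\ref{chain}) shows that $v_{q+1}$ has the limit
\begin{equation}\label{rec}
v_{q+1}(\infty)=\frac{q}{\psi_q}\,v_q(\infty).
\end{equation}
Starting from Proposition \ref{key}, we get $v_k(\infty)=c_k$ for all $k\in\N$. Also $c_k\leq(k/\psi_1)^k$ by Corollary \ref{lip}. Hence $\sigma_t^*\to\rho$ weakly on $[0,\infty[$.

It remains to exclude an atom at $0$. The moments of every order are bounded in $t$, so $v_q(\infty)=\int y^q\rho(\dd y)$ for all real $q>0$. Letting $q\downarrow0$ in (\ref{rec}) gives $c_1=\rho(]0,\infty[)/\mu$. As $c_1=1/\mu$, this means $\rho(]0,\infty[)=1$.
\endpf

\section{Limit theorem for the empirical measure}

\subsection{Convergence in $L^2$}\label{L2}

We can now prove the main theorem of \cite{BG}, for an arbitrary positive index. Recall that $\mu=\psi'(\beta^*)$, the derivative being taken from the right.

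\begin{theorem}\label{main}
Let $\alpha>0$, and let the assumptions of Section \ref{Ass} hold. There is a unique probability measure $\rho$ on $]0,\infty[$ such that
$$\int x^{k\alpha}\rho(\dd x)=\frac{(k-1)!}{\alpha\mu}\prod_{j=1}^{k-1}\frac1{\psi(\beta^*+\alpha j)},\qquad k=1,2,\ldots$$
For every bounded continuous $f:\,]0,\infty[\,\to\R$,
$$\lim_{t\to\infty}\sum_jX_j^{\beta^*}(t)f(t^{1/\alpha}X_j(t))=M_\infty\int f\,\dd\rho\qquad\mbox{in }L^2.$$
\end{theorem}

\proof By the change of sizes in Section \ref{Ass} we may take $\alpha=1$, and then $\rho$ is the measure of Theorem \ref{mean}. We may also assume $|f|\leq1$. To absorb the delay caused by the first split, we let the scaling factor $r>0$ differ from the time $t$. Put
$$D(t,r)=\sum_jX_j^{\beta^*}(t)f(rX_j(t))-M_\infty\int f\,\dd\rho,$$
and let $a(t,r)=\E D(t,r)$ and $b(t,r)=\E D(t,r)^2$. Since $|D(t,r)|\leq M(t)+M_\infty$, we have $|a|\leq2$ and $b\leq4C$.

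Call a sequence of pairs $(t,r)$ {\it admissible} if $t\to\infty$ and $r/t\to1$. Along such a sequence, Theorem \ref{mean} and Slutsky's lemma give
$$a(t,r)=\int f(ry/t)\,\sigma_t^*(\dd y)-\int f\,\dd\rho\longrightarrow0.$$
Let $V\leq4C$ be the supremum of $\limsup b(t,r)$ over all admissible sequences. It suffices to show that $V=0$.

On $\{T>t\}$ we have $|D(t,r)|\leq1+M_\infty$, and $M_\infty$ is independent of $T$. On $\{T\leq t\}$, (\ref{split}) and (\ref{fix}) give
$$D(t,r)=\sum_jw_jD^{(j)}(t_j,r_j),\qquad t_j=\xi_j(t-T),\quad r_j=\xi_jr.$$
Therefore, by (\ref{var}),
$$b(t,r)\leq4Ce^{-t}+\E\Big[\Big(\sum_jw_j\,a(t_j,r_j)\Big)^2;\,T\leq t\Big]+\E\Big[\sum_jw_j^2\,b(t_j,r_j);\,T\leq t\Big].$$
Let $(t,r)$ run through an admissible sequence. For fixed $T$ and $\xi_j>0$, the sequence $(t_j,r_j)$ is admissible too, so $a(t_j,r_j)\to0$ and $\limsup b(t_j,r_j)\leq V$. The first expectation tends to $0$ by dominated convergence, since $|a|\leq2$ and $K<\infty$. The second has upper limit at most $\theta V$ by Fatou's lemma, since $b\leq4C$ and $\E\sum_jw_j^2=\theta$. Thus $V\leq\theta V$, and $\theta<1$ forces $V=0$.
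\endpf

\subsection{Comparison with earlier proofs}\label{Comp}

The statements of Theorems \ref{mean} and \ref{main} are due to Bertoin and Gnedin, who also noted that $\psi'(\beta^*+)<\infty$ can replace their condition on the abscissa. Proposition \ref{bound} is standard. The equations (\ref{ode}) and their series solution appear in \cite{BG}, and related moment formulas for self-similar Markov processes are in \cite{BY1}. We have reproved all that we use.

What changes is the route from these formulas to the limit. In \cite{BG} the coefficients of the series are extended to a meromorphic function, which must be estimated before a contour can be shifted. The probabilistic route constructs a tagged particle and invokes a separate limit theorem for it \cite{BD,BC,BY2}. Here (\ref{ren}), Proposition \ref{key} and (\ref{rec}) replace either route, and the renewal theorem is not assumed. In the second half, the inequality $V\leq\theta V$ replaces the pair count or the law of large numbers. As a result we never need the Markov property at a fixed time, nor the identification of $M(t)$ as a martingale with limit $M_\infty$. The tagged-particle method does reach further: it covers $L^p$ hypotheses and children larger than their parent \cite{Kr}, and there are analogues for growth-fragmentations \cite{Da}. We do not treat these extensions.

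The individual devices have precedents. A renewal equation whose forcing term involves the unknown is the idea behind Goldie's implicit renewal theory \cite{Go}. The plan of Proposition \ref{key}, first to prove asymptotic invariance under shifts and then to read the constant from the integrated equation, follows Feller's proof of the renewal theorem \cite[Chapter XI]{Fe}. Summing squared increments is a familiar way to prove the Choquet--Deny theorem \cite{CD}. The last step is an instance of the $L^2$ contraction method, for which see R\"osler \cite{Ro}. We have not found the observation (\ref{ren}), or this combination of arguments, in earlier treatments of the theorem.

\end{document}
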